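\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,mathtools,enumitem,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability of weakly PIC solitons]{Stability of steady and expanding Ricci solitons with nonnegative isotropic curvature}
\author{Claude}
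\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weakly PIC expanding gradient Ricci soliton of dimension $n\geq4$ is strictly linearly stable, answering a question of Deruelle, Ozuch and Schulze. Weakly PIC steady solitons are shown to be linearly stable. In dimension four, we reach the same conclusions from a bound on one half of the Weyl tensor. No symmetry or asymptotic condition is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expanding Ricci solitons describe how a Ricci flow can emerge from a cone, and they are the building blocks for flows starting from spaces with conical singularities \cite{GS}. Steady solitons appear on the other side of a singular time, as Type II blowup limits. In both cases one wants to know whether the soliton is \emph{stable}, since only then can it be expected to govern nearby flows. At the linear level, this is a question about the sign of a weighted Lichnerowicz operator.

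Several sufficient conditions for stability are known. Deruelle \cite{Der} found curvature criteria for strict linear stability and showed that this property implies dynamical stability. Deruelle and Lamm \cite{DL} studied expanders with positive curvature operator. Under positive sectional curvature, Brendle \cite{Bre} and Chodosh \cite{Cho} controlled the Lichnerowicz equation by the maximum principle. Steady and expanding K\"ahler solitons are linearly stable, by work of Naff--Ozuch \cite{NO} in real dimension four and of Lavoyer--Thompson \cite{LT} in general. Most recently, Law \cite{Law} proved strict linear stability of Appleton's four-dimensional steady solitons \cite{App}, which are not K\"ahler and have sectional curvatures of both signs.

This paper concerns the curvature condition of Micallef and Moore \cite{MM}. A Riemannian manifold of dimension $n\geq4$ has nonnegative isotropic curvature, or is \emph{weakly PIC}, if
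\begin{equation}\label{eq:pic}
K_{13}+K_{14}+K_{23}+K_{24}-2\Rm_{1234}\geq0
\end{equation}
for every orthonormal four-frame, where $K_{ij}$ denotes sectional curvature. This condition is preserved by the Ricci flow \cites{Ham97,BS,Ngu}. It follows from weak PIC1, from weak PIC2, and from nonnegativity of the curvature operator, but it gives no sign to the sectional or Ricci curvatures. For example, the cone over any three-manifold with $\Ric\geq2$ is weakly PIC. In their work on flows coming out of cones, Deruelle, Ozuch and Schulze ask whether weakly PIC expanding gradient solitons are stable, or even strictly stable \cite[Question 1.1]{DOS}.

To state the answer, let $(M^n,g,f)$ be a connected gradient Ricci soliton,
\begin{equation}\label{eq:soliton}
\Ric=\nabla^2f-\frac{\epsilon}{2}g,
\end{equation}
which is either steady ($\epsilon=0$) or expanding ($\epsilon=1$). For a smooth compactly supported symmetric $2$-tensor $h$, set
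\[
\calE[h]=\int_M\left(|\nabla h|^2-2\inner{\Rm(h)}{h}\right)e^f,
\]
where the action of the curvature tensor is normalized by $\Rm(g)=\Ric$. The soliton is \emph{linearly stable} if $\calE\geq0$. It is \emph{strictly linearly stable} if $\calE[h]\geq\mu\int_M|h|^2e^f$ for some $\mu>0$ and all $h$.

\begin{theorem}\label{thm:main}
Let $(M^n,g,f)$, $n\geq4$, be a weakly PIC steady or expanding gradient Ricci soliton. Then
\[
\calE[h]\geq\epsilon\mu_n\int_M|h|^2e^f,\qquad\text{where}\quad \mu_4=\frac54,\quad\mu_5=\frac74,\quad\mu_n=\frac n2\quad(n\geq6).
\]
Thus weakly PIC expanders are strictly linearly stable, and weakly PIC steady solitons are linearly stable.
\end{theorem}

\begin{remark}
Neither completeness nor a curvature bound is needed. For $n\geq6$, the Gaussian expander shows that $\mu_n$ is optimal. Strict stability can fail in the steady case: the Ricci tensor of the cigar is a zero mode in $L^2(e^f)$, so the product of the cigar with $\R^{n-2}$ is weakly PIC but not strictly stable.
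\end{remark}

Our second result needs a hypothesis on only one half of the Weyl tensor. We normalize $W^+:\Lambda^+\to\Lambda^+$ so that its eigenvalues on a K\"ahler surface are $R/6,-R/12,-R/12$, where $R$ is the scalar curvature, and we use the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:half}
Let $(M^4,g,f)$ be an oriented steady or expanding gradient Ricci soliton with $R>0$ and $|W^+|^2\leq R^2/24$. Then $\calE[h]\geq\epsilon\int_M|h|^2e^f$.
\end{theorem}

K\"ahler surfaces with $R>0$ satisfy this hypothesis with equality. Appleton's solitons satisfy it as well (Remark \ref{rem:appleton}), so their linear stability has the same source as that of K\"ahler solitons.

Our method is adapted from \cite{Law}. There the curvature term in $\calE$ is dominated by completing a square in the derivative term, with a matrix chosen so that the remainder is pointwise positive \cite[\S6.4]{Law}. In the other sectors, the Weitzenb\"ock formula of \cite{NO} is applied to the trace-free part of $h$, and the coupling with the trace is absorbed into the resulting positive terms \cite[\S5]{Law}. Both steps rely on explicit radial functions. We build the squares from the curvature tensor instead, which removes the need for symmetry. Two of our squares have earlier origins: the one built from $f$ gives the Hardy inequality used by Deruelle \cite{Der}, and the one built from $R$ is an integral form of the idea of Anderson and Chow \cite{AC} in dimension three.

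The main difficulty lies in low dimensions. When $n\geq6$, the square built from $f$ suffices. When $n=5$ it does not, and we prove a sharp nonlinear bound for $\Rm$ in terms of $\Ric$. When $n=4$, condition \eqref{eq:pic} places no restriction on the trace-free Ricci tensor, and we use a further square built from the isotropic curvatures themselves.

Combined with results of Deruelle \cite{Der} and Law \cite{Law2}, the theorems have the following consequences.

\begin{corollary}\label{cor:main}
Let $(M,g,f)$ be a complete noncompact expander as in Theorem \ref{thm:main} or Theorem \ref{thm:half}.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $g$ has bounded curvature and $f$ is proper. For each $I>0$ there is $\delta>0$ such that every smooth metric $\tilde g$ with $\|\tilde g-g\|_{L^2(e^f)}\leq I$ and $\|\tilde g-g\|_{L^\infty}\leq\delta$ generates an immortal Ricci flow, which converges to $g$ after rescaling and pulling back by diffeomorphisms.
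\item Suppose that $(M,g)$ is asymptotic to the cone over a closed connected manifold $(\Sigma,\bar g)$, in the sense of \cite[Definition 1.2]{Law2}. Then the identity component of the isometry group of $(\Sigma,\bar g)$ acts effectively and isometrically on $(M,g)$.
\end{enumerate}
\end{corollary}

We proceed as follows.

In \S\ref{sec:prep}, we reduce stability to a pointwise inequality.

In \S\ref{sec:six}, \S\ref{sec:five} and \S\ref{sec:four}, we prove this inequality in dimensions $n\geq6$, $n=5$ and $n=4$ respectively.

In \S\ref{sec:half}, we derive an exact formula for $\calE$ in dimension four and deduce Theorem \ref{thm:half}.

In \S\ref{sec:conclusion}, we assemble the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\subsection*{Statement on AI usage}
This paper was written by an AI system. None of the proofs depends on machine computation.

\section{Preparations for stability}\label{sec:prep}

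\subsection{Conventions and basic identities}

We write $\Delta_f=\Delta+\nabla_{\nabla f}$. Standard consequences of \eqref{eq:soliton} are
\begin{equation}\label{eq:identities}
\Delta f=R+\frac{n\epsilon}{2},\qquad \Delta_fR=-\epsilon R-2|{\Ric}|^2.
\end{equation}
If $h=\diag(h_1,\dots,h_n)$ in an orthonormal basis, then
\begin{equation}\label{eq:diag}
\inner{\Rm(h)}{h}=\sum_{i\neq j}K_{ij}h_ih_j,\qquad R=\sum_{i\neq j}K_{ij}.
\end{equation}
Reversing the last vector of a four-frame changes the sign of the last term in \eqref{eq:pic}. Hence a weakly PIC curvature tensor satisfies
\begin{equation}\label{eq:cycle}
I_{ab|cd}:=K_{ac}+K_{ad}+K_{bc}+K_{bd}\geq0
\end{equation}
for all distinct $a,b,c,d$. The sum of these quantities is a positive multiple of $R$, so $R\geq0$.

\subsection{Reduction to a pointwise inequality}

For a smooth function $u>0$ on $M$, put $V_u=-\Delta_fu/u$. By \eqref{eq:identities},
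\begin{equation}\label{eq:potentials}
V_{e^{-f}}=R+\frac{n\epsilon}{2},\qquad V_R=\epsilon+\frac{2|{\Ric}|^2}{R}\quad\text{if }R>0.
\end{equation}

\begin{lemma}\label{lem:square}
For every smooth compactly supported tensor $h$,
\[
\int_M|\nabla h|^2e^f=\int_Mu^2|\nabla(h/u)|^2e^f+\int_MV_u|h|^2e^f.
\]
\end{lemma}
\begin{proof}
We have $u^2|\nabla(h/u)|^2=|\nabla h|^2-\inner{\nabla\log u}{\nabla|h|^2}+|\nabla\log u|^2|h|^2$. Integrate the middle term by parts and use $\Delta_f\log u+|\nabla\log u|^2=-V_u$.
\end{proof}

Averaging this identity over several choices of $u$ gives the criterion used below.

\begin{proposition}\label{prop:reduction}
Let $V$ be a convex combination of finitely many functions $V_u$, and let $U$ be a continuous function. If $2\inner{\Rm(h)}{h}\leq(V-U)|h|^2$ at every point and for every symmetric $h$, then $\calE[h]\geq\int_MU|h|^2e^f$.
\end{proposition}

\section{The stability inequality in dimensions $n\geq6$}\label{sec:six}

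In this section, we show that the potential $V_{e^{-f}}$ alone dominates the curvature term.

\begin{theorem}\label{thm:six}
A weakly PIC curvature tensor in dimension $n\geq6$ satisfies $2\inner{\Rm(h)}{h}\leq R|h|^2$ for every symmetric $h$.
\end{theorem}
\begin{proof}
Diagonalize $h$, and set $\alpha=2/((n-4)(n-5))\in(0,1]$. For distinct $a,b,c,d$, define
\[
w_{abcd}=(h_a+h_b-h_c-h_d)^2+\sum_ph_p^2+\alpha\sum_{p\neq q}h_ph_q,
\]
where $p,q$ range over the remaining $n-4$ indices. The last two terms add up to $(1-\alpha)\sum_ph_p^2+\alpha(\sum_ph_p)^2$, so $w_{abcd}\geq0$.

Fix $a\neq c$. Let $S_1=\sum h_p^2$ and $S_2=\sum_{p\neq q}h_ph_q$, now with $p,q\notin\{a,c\}$. Put $N=(n-2)(n-3)$. The averages of the three terms of $w_{abcd}$ over the $N$ choices of $(b,d)$ are
\[
(h_a-h_c)^2+\frac{2S_1}{n-2}-\frac{2S_2}{N},\qquad\frac{(n-4)S_1}{n-2},\qquad\frac{2S_2}{N}.
\]
Their sum is $|h|^2-2h_ah_c$. Since $w_{abcd}$ is symmetric under $a\leftrightarrow b$ and under $c\leftrightarrow d$, \eqref{eq:diag} and \eqref{eq:cycle} give
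\[
R|h|^2-2\inner{\Rm(h)}{h}=\sum_{a\neq c}K_{ac}(|h|^2-2h_ah_c)=\frac1{4N}\sum_{a,b,c,d}w_{abcd}I_{ab|cd}\geq0.\qedhere
\]
\end{proof}

\begin{remark}
The inequality is false for $n=5$. The conformally flat curvature tensor with Schouten tensor $\frac12\diag(1,1,1,1,-3)$ is weakly PIC and has $R=4$. However, $h=\diag(1,1,1,1,-1)$ gives $2\inner{\Rm(h)}{h}=8|h|^2$.
\end{remark}

\section{The stability inequality in dimension five}\label{sec:five}

In this section, we show that the average of the two potentials in \eqref{eq:potentials} dominates the curvature term.

\begin{theorem}\label{thm:five}
A weakly PIC curvature tensor in dimension five with $R>0$ satisfies
\[
2\inner{\Rm(h)}{h}\leq\left(\frac R2+\frac{|{\Ric}|^2}{R}\right)|h|^2
\]
for every symmetric $h$.
\end{theorem}

Equality holds on $S^2\times\R^3$ with $h=\Ric$. The proof is by contradiction and uses only \eqref{eq:cycle}.

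\subsection{Properties of a counterexample}

Work in an eigenbasis of $h$, and regard $K=(K_{ij})$ as a symmetric $5\times5$ matrix with zero diagonal. Let $\lambda$ be its largest eigenvalue. Let $\one=(1,\dots,1)$ and $r=K\one$, so that $r$ is the diagonal of $\Ric$ and $\inner{r}{\one}=R$. By \eqref{eq:diag}, it suffices to rule out the inequality
\begin{equation}\label{eq:failure}
2\lambda>\frac R2+\frac{|r|^2}{R}.
\end{equation}
We assume \eqref{eq:failure} for the rest of this section. Put $m=\lambda-R/4$. Then \eqref{eq:failure} reads $|r|^2<2mR$, and its right-hand side is at least $\sqrt2|r|$. Therefore
\begin{equation}\label{eq:failure2}
m>0,\qquad|r-m\one|^2<5m^2,\qquad|r|^2<2\lambda^2.
\end{equation}

Let $v\neq0$ satisfy $Kv=\lambda v$. Since $\lambda>0$ and $K$ has zero diagonal, $v$ has at least two nonzero entries. After changing the sign of $v$ and relabelling, we may assume
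\[
v_1\geq v_2\geq\dots\geq v_5,\qquad c:=\tfrac13(v_2+v_3+v_4)\geq0.
\]
We use the notation
\[
T=\inner{v}{\one},\qquad x=v_1,\qquad y=3c-v_5,\qquad e=2x-y,\qquad L=v_1-v_5.
\]

\begin{lemma}\label{lem:shape}
The eigenvector has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $T^2<2|v|^2$;
\item $3v_2<2y-x$;
\item either $v_4\geq-v_5$, or $3v_4>3c-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Symmetry of $K$ gives $\lambda T=\inner{r}{v}$, so (a) follows from \eqref{eq:failure2}.

Next we claim that
\begin{equation}\label{eq:pair}
v_1+v_2>0\quad\Longrightarrow\quad v_3+v_4-v_5>\tfrac12(v_1+v_2).
\end{equation}
For $p=3,4,5$, set $\kappa_p=K_{1p}+K_{2p}$ and $u_p=\frac12(v_1+v_2)-v_p$, so that $0\leq u_3\leq u_4\leq u_5$. Adding the first two rows of $Kv=\lambda v$ gives
\[
\left(\frac{r_1+r_2}{2}-\lambda\right)(v_1+v_2)=\sum_p\kappa_pu_p=\frac12\sum_{p<q}I_{12|pq}\,(u_p+u_q-u_o),
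\]
where $\{p,q,o\}=\{3,4,5\}$. If the conclusion of \eqref{eq:pair} fails, then $u_5\leq u_3+u_4$, so every term on the right is nonnegative. Then $\lambda\leq(r_1+r_2)/2\leq|r|/\sqrt2$, contradicting \eqref{eq:failure2}. This proves the claim.

Since $c\geq0$ and $v$ has at least two nonzero entries, we have $v_1+v_2>0$. The conclusion of \eqref{eq:pair} is then a rearrangement of (b). The proof of \eqref{eq:pair} did not use the sign of $c$, so it also applies to $-v$ with its entries in reverse order. This gives (c).
\end{proof}

\subsection{Two identities}

For distinct $j,k\in\{2,3,4\}$, define
\[
\beta_{jk}=I_{1k|5j}=K_{15}+K_{1j}+K_{jk}+K_{k5}\geq0.
\]
In the next lemma and its proof, $j$ and $k$ range over $\{2,3,4\}$.

\begin{lemma}\label{lem:two}
We have
\begin{align}
\sum_{j\neq k}\left(\frac{2x+y}{4}-v_j\right)\beta_{jk}&=xr_1-yr_5-(2x+y)m,\label{eq:first}\\
\sum_{j\neq k}\left(\frac L4-\frac{v_j-v_k}{3}\right)\beta_{jk}&=c(r_1-r_5)-Lm.\label{eq:second}
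\end{align}
\end{lemma}
\begin{proof}
For fixed $j$, the definition of $r$ gives
\begin{align*}
\sum_{k\neq j}\beta_{jk}&=r_j+r_5+K_{15}+K_{1j}-2K_{5j},\\
\sum_{k\neq j}\beta_{kj}&=r_j+r_1+K_{15}+K_{5j}-2K_{1j}.
\end{align*}
In particular, $\sum_{j\neq k}\beta_{jk}=R+4K_{15}$. The equations $Kv=\lambda v$ and $\inner{r}{v}=\lambda T$ give
\begin{gather*}
\sum_jK_{1j}v_j=\lambda v_1-K_{15}v_5,\qquad\sum_jK_{5j}v_j=\lambda v_5-K_{15}v_1,\\
\sum_jr_jv_j=\lambda(v_1+3c+v_5)-r_1v_1-r_5v_5.
\end{gather*}
Combining these, we obtain
\begin{align*}
\sum_{j\neq k}v_j\beta_{jk}&=(2x+y)(\lambda+K_{15})-xr_1+yr_5,\\
\sum_{j\neq k}(v_j-v_k)\beta_{jk}&=3L(\lambda+K_{15})-3c(r_1-r_5).
\end{align*}
Substituting into the left-hand sides of \eqref{eq:first} and \eqref{eq:second}, the terms containing $K_{15}$ cancel and the identities follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

\begin{proof}[Proof of Theorem \ref{thm:five}]
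Suppose first that $c=0$. Then $v_5\leq v_4\leq0$. If $v_4\geq-v_5$, then $v_2=\dots=v_5=0$, which is impossible. Hence the second alternative of Lemma \ref{lem:shape}(c) holds, and together with Lemma \ref{lem:shape}(b) it gives $3(v_2-v_4)<L$. The left-hand side of \eqref{eq:second} is then nonnegative, while the right-hand side is $-Lm<0$. This is a contradiction.

We may therefore scale $v$ so that $c=1$. Put $\gamma=1+v_5\leq2$, $\theta=L-3$ and $w_j=v_j-1$ for $j=2,3,4$. Then
\[
x=2+\theta+\gamma\geq1,\qquad y=4-\gamma,\qquad e=2\theta+3\gamma,\qquad w_2+w_3+w_4=0.
\]
Parts (b) and (c) of Lemma \ref{lem:shape} become
\begin{equation}\label{eq:w}
3w_2<3-3\gamma-\theta,\qquad\qquad w_4\geq-\gamma\quad\text{or}\quad w_4>-\frac e3.
\end{equation}

Call $\nu\in\R$ \emph{admissible} if
\[
\frac{2x+y}{4}-v_j+\nu\left(\frac L4-\frac{v_j-v_k}{3}\right)\geq0\qquad\text{for all distinct }j,k\in\{2,3,4\}.
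\]
Write $N=x+2y+3\nu$. We claim that no admissible $\nu$ satisfies
\begin{equation}\label{eq:goal}
N>0\qquad\text{and}\qquad2\nu\theta N\geq(e+\nu)^2.
\end{equation}
To see this, let $p=(r_1-m)/m$ and $q=(m-r_5)/m$, so that $p^2+q^2<5$ by \eqref{eq:failure2}. For admissible $\nu$, adding $\nu$ times \eqref{eq:second} to \eqref{eq:first} yields
\[
(x+\nu)p+(y+\nu)q\geq N+\nu\theta.
\]
If \eqref{eq:goal} holds, then the right-hand side is positive and
\[
(N+\nu\theta)^2\geq N^2+(e+\nu)^2=5\left((x+\nu)^2+(y+\nu)^2\right).
\]
The Cauchy--Schwarz inequality then gives $p^2+q^2\geq5$. This contradiction proves the claim. Three cases remain.

\medskip\noindent\textbf{Case 1: $e\leq0$.}
Since $w_4\leq0$, the second alternative in \eqref{eq:w} fails, so $\gamma\geq0$. Thus $-2\theta=|e|+3\gamma\geq0$ and $L\leq3$. Also $|e|=y-2x\leq2$. Take $\nu=e/4$. The number $v_j+\nu(v_j-v_k)/3$ is a convex combination of $v_j$ and $v_k$, so it is at most $x$. Each coefficient in the definition of admissibility is therefore at least
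\[
\frac{y-2x}{4}-\frac{|\nu|L}{4}=|\nu|\left(1-\frac L4\right)\geq0.
\]
We have $N=\frac54(2x+y)\geq\frac54(6-\gamma)>0$, and the second inequality in \eqref{eq:goal} follows from
\[
(|e|+3\gamma)(2x+y)\geq(|e|+3\gamma)(6-\gamma)=6|e|+\gamma(18-3\gamma-|e|)\geq5|e|.
\]
This contradicts the claim.

\medskip\noindent\textbf{Case 2: $e>0$ and $\theta\geq\gamma$.}
Here $0<e\leq5\theta$. Take $\nu=e$. Lemma \ref{lem:shape}(b) and $v_2\leq x$ give
\[
4v_2=\tfrac32v_2+\tfrac52v_2\leq\tfrac12(2y-x)+\tfrac52x=2x+y.
\]
Since $\theta>0$, either alternative in \eqref{eq:w} gives $w_4\geq-\gamma-\frac23\theta$, and hence $v_2-v_4<1+\theta/3=L/3$. These two bounds show that $\nu$ is admissible. Finally, $N=10+\theta-\gamma+3e\geq10$, so
\[
2\nu\theta N\geq20e\theta\geq4e^2=(e+\nu)^2.
\]
Again this contradicts the claim.

\medskip\noindent\textbf{Case 3: $e>0$ and $\theta<\gamma$.}
Here $0<e<5\gamma$ and $-\frac32\gamma<\theta<\gamma$. By \eqref{eq:w}, we have $|w_4|\leq\frac53\gamma$ and $3w_2\leq3-\frac32\gamma$. Expanding $\sum_j(w_2-w_j)(w_j-w_4)\geq0$ shows that
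\[
\sum_jw_j^2\leq3w_2|w_4|\leq5\gamma-\tfrac52\gamma^2.
\]
Since $T=4+\theta+2\gamma$, a direct calculation gives
\[
\tfrac12T^2-|v|^2=6\gamma-\tfrac12\theta^2-\sum_jw_j^2\geq\gamma+\left(\tfrac52-\tfrac98\right)\gamma^2>0.
\]
This contradicts Lemma \ref{lem:shape}(a), and so \eqref{eq:failure} cannot hold.
\end{proof}

\section{The stability inequality in dimension four}\label{sec:four}

In this section, we prove the four-dimensional case of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:four}
On a weakly PIC steady or expanding gradient Ricci soliton of dimension four, $\calE[h]\geq\frac54\epsilon\int_M|h|^2e^f$.
\end{theorem}

By passing to a double cover, we may assume that $M$ is oriented. Throughout the section, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

\subsection{The block decomposition}\label{subsec:blocks}

We follow Hamilton \cites{Ham86,Ham97} and normalize the curvature operator to equal $2$ on the unit sphere. With respect to $\Lambda^2=\Lambda^+\oplus\Lambda^-$, it has diagonal blocks $A$ and $C$ and an off-diagonal block $B:\Lambda^+\to\Lambda^-$. These satisfy $\tr A=\tr C=R/2$ and $|B|=|{\Ric_0}|$, where $\Ric_0$ is the trace-free Ricci tensor. Define
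\[
P^+=\frac R2-A,\qquad P^-=\frac R2-C.
\]
Then $\tr P^\pm=R$, and the metric is weakly PIC exactly when $P^\pm\geq0$. On a soliton, Hamilton's evolution equations read
\begin{equation}\label{eq:hamilton}
-\Delta_fA=\epsilon A+A^2+2A^\#+B^TB,\qquad-\Delta_fC=\epsilon C+C^2+2C^\#+BB^T,
\end{equation}
where $\#$ denotes the cofactor matrix.

An oriented orthonormal frame $e_0,\dots,e_3$ determines bases $(e^0\wedge e^i\pm e^j\wedge e^k)/\sqrt2$ of $\Lambda^\pm$. In these bases, put
\[
p_i:=\tfrac12(P^+_{ii}+P^-_{ii})=\tfrac R2-K_{0i}-K_{jk},\qquad B_i:=B_{ii}=K_{0i}-K_{jk}.
\]
If $h$ is diagonal in the frame, write its entries as
\[
h_0=\tfrac12(\phi+s_1+s_2+s_3),\qquad h_i=\tfrac12(\phi+s_i-s_j-s_k).
\]
Then $|h|^2=\phi^2+\sum_is_i^2$, and
\[
h_0h_i+h_jh_k=\tfrac12(\phi^2+s_i^2-s_j^2-s_k^2),\qquad h_0h_i-h_jh_k=\phi s_i-s_js_k.
\]
Using \eqref{eq:diag} and $\sum_ip_i=R$, we obtain
\begin{equation}\label{eq:Rm4}
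2\inner{\Rm(h)}{h}=\frac R2|h|^2-2\sum_ip_is_i^2+2\sum_iB_i(\phi s_i-s_js_k).
\end{equation}

\subsection{A potential built from the isotropic curvatures}

For $z\in(0,\infty)^3$, define
\[
\Theta(z)=\sum_i\frac{\frac12(z_j-z_k)^2+B_j^2+B_k^2}{z_i}.
\]
This is a convex function of $z$.

\begin{lemma}\label{lem:det}
Suppose $P^\pm\geq0$. Let $\delta>0$, $\eta=\delta e^{-f}$ and $u^\pm=\det(P^\pm+\eta)^{1/3}$. Then, at every point and in every oriented orthonormal frame,
\[
\tfrac12(V_{u^+}+V_{u^-})\geq\epsilon+\tfrac R2+\tfrac13\Theta(p_1+\eta,p_2+\eta,p_3+\eta).
\]
\end{lemma}
\begin{proof}
Write $P=P^+$ and $Z=P+\eta$, with eigenvalues $P_i$ and $Z_i$. If $A_i$ are the corresponding eigenvalues of $A$, then $P_i=A_j+A_k$. By \eqref{eq:hamilton},
\[
-\Delta_fP=\epsilon P+Q+|B|^2-B^TB,
\]
where $Q$ is diagonal in an eigenbasis of $P$, with entries
\[
Q_i=A_j^2+A_k^2+2A_i(A_j+A_k)=RP_i-\tfrac32P_i^2+\tfrac12(P_j-P_k)^2.
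\]
Also $-\Delta_f\eta=(R+2\epsilon)\eta$. Since $\det^{1/3}$ is concave on positive definite matrices and $P_i^2/Z_i\leq P_i$, we get
\begin{align*}
3V_{u^+}&\geq\tr\left(Z^{-1}(-\Delta_fZ)\right)\\
&\geq3\epsilon+\frac{3R}{2}+\sum_i\frac{(Z_j-Z_k)^2}{2Z_i}+\tr\left(Z^{-1}(|B|^2-B^TB)\right).
\end{align*}

We now pass to the basis of $\Lambda^+$ determined by the given frame. The sum over $i$ is a symmetric convex function of the eigenvalues of $Z$. By Schur's theorem, the diagonal of $Z$ is a convex combination of permutations of these eigenvalues. Hence the sum does not increase when each $Z_i$ is replaced by $Z_{ii}$.

For the last term, let $\xi_1,\xi_2,\xi_3\in\R^3$ be the rows of $B$ and let $E_1,E_2,E_3$ be the standard basis. Then
\[
|B|^2-B^TB=\sum_{i,l}(\xi_i\times E_l)(\xi_i\times E_l)^T.
\]
The $k$-th entry of $\xi_i\times E_j$ and the $j$-th entry of $\xi_i\times E_k$ are both $\pm B_i$. The Cauchy--Schwarz inequality $\inner{Z^{-1}\zeta}{\zeta}\geq\zeta_l^2/Z_{ll}$ therefore bounds the last term below by $\sum_iB_i^2(Z_{jj}^{-1}+Z_{kk}^{-1})$. Altogether,
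\[
V_{u^+}\geq\epsilon+\tfrac R2+\tfrac13\Theta(Z_{11},Z_{22},Z_{33}).
\]
The same argument applies to $P^-$, using the columns of $B$. Averaging the two bounds and using the convexity of $\Theta$ proves the lemma.
\end{proof}

\subsection{The pointwise inequality}

\begin{lemma}\label{lem:algebra}
Let $z\in(0,\infty)^3$ and $\phi^2+\sum_is_i^2=1$. Then, for any real $B_1,B_2,B_3$,
\[
2\sum_iB_i(\phi s_i-s_js_k)\leq\frac18\sum_iz_i+\frac14\Theta(z)+2\sum_iz_is_i^2.
\]
\end{lemma}
\begin{proof}
Replacing $\phi$, $s_i$ and $B_i$ by their absolute values, we may assume that they are nonnegative and that the left-hand side is $2\sum_iB_iM_i$, where $M_i=\phi s_i+s_js_k$. We have
\[
2B_iM_i\leq\frac{B_i^2}{z_j+z_k}+(z_j+z_k)M_i^2\leq\frac{B_i^2}{4}\left(\frac1{z_j}+\frac1{z_k}\right)+(z_j+z_k)M_i^2.
\]
Setting $D_i=M_j^2+M_k^2-2s_i^2$, it therefore suffices to prove
\begin{equation}\label{eq:Phi}
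8\sum_iz_iD_i\leq\Phi:=\sum_i\frac{z_i^2+(z_j-z_k)^2}{z_i}.
\end{equation}

\medskip\noindent\textbf{Estimating the $D_i$.}
We claim that for each $i$,
\begin{equation}\label{eq:Dbounds}
D_i\leq\frac{\sqrt2}{4},\qquad D_j+D_k\leq\frac12,\qquad D_i+5(D_j+D_k)<\frac{19}{10},\qquad\sum_lD_l\leq\frac14.
\end{equation}
Put $\tau=s_j^2+s_k^2$, $d=|\phi-s_i|\leq1$ and $q=(\phi+s_i)^2=2(1-\tau)-d^2$. Then
\[
M_j^2+M_k^2\leq q\tau,\qquad2M_i\leq1-d^2,\qquad2s_i^2\geq1-\tau-\sqrt2\,d.
\]
The elementary inequality $q\leq\sqrt2(\phi^2+s_i^2)+2s_i^2$ gives $D_i\leq\sqrt2\,\tau(1-\tau)$, which proves the first bound. The displayed estimates also give
\begin{align*}
D_j+D_k&=2M_i^2+M_j^2+M_k^2-2\tau\leq\tfrac12-\tfrac12d^2-2\tau^2,\\
D_i&\leq-1+3\tau-2\tau^2+\sqrt2\,d.
\end{align*}
This proves the second bound, and the third follows from
\[
D_i+5(D_j+D_k)\leq\tfrac32+(3\tau-12\tau^2)+\left(\sqrt2\,d-\tfrac52d^2\right)\leq\tfrac32+\tfrac3{16}+\tfrac15.
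\]
For the fourth, define $\sigma\geq0$ by $3\sigma^2=\sum_ls_l^2$. Then $\sum_lM_l^2\leq3\phi^2\sigma^2+3\sigma^4+6\phi\sigma^3$, and hence $\sum_lD_l\leq12\sigma^3(\phi-\sigma)$. If $\phi\geq\sigma$, then
\[
1=(\phi^2+3\sigma^2)^2\geq\left(4\sigma(\phi-\sigma)+3\sigma^2\right)^2\geq48\sigma^3(\phi-\sigma).
\]
This completes the proof of \eqref{eq:Dbounds}.

\medskip\noindent\textbf{Estimating $\Phi$.}
Since \eqref{eq:Phi} is symmetric in the indices, we may assume
\[
z=(\alpha,\ \alpha+\beta,\ \alpha+\beta+\gamma),\qquad\alpha,\beta,\gamma\geq0.
\]
For any $t_i$, we have $(z_j-z_k)^2/z_i\geq2t_i|z_j-z_k|-t_i^2z_i$. The choices $(t_1,t_2,t_3)=(\frac12,\frac35,\frac35)$ and $(\frac12,1,1)$ give, respectively,
\begin{equation}\label{eq:Philower}
\Phi\geq2.03\,\alpha+3.68\,\beta+2.84\,\gamma,\qquad\Phi\geq0.75\,\alpha+4\beta+3\gamma.
\end{equation}

\medskip\noindent\textbf{Combining the estimates.}
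Write $G=D_2+D_3$. The left-hand side of \eqref{eq:Phi} equals
\[
8(D_1+G)\alpha+8G\beta+8D_3\gamma,
\]
and $8D_3\leq2\sqrt2<2.84$. If $G\leq0.46$, then $8G\leq3.68$ and $8(D_1+G)\leq2$, so the first bound in \eqref{eq:Philower} proves \eqref{eq:Phi}. If $G>0.46$, then $D_1+G<1.9-4G<0.06$ and $8G\leq4$, so the second bound does.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

\begin{proof}[Proof of Theorem \ref{thm:four}]
With $\eta$ and $u^\pm$ as in Lemma \ref{lem:det}, let
\[
V=\tfrac14V_{e^{-f}}+\tfrac38V_{u^+}+\tfrac38V_{u^-}.
\]
Fix a point and a unit symmetric tensor $h$ there. Choose an oriented orthonormal eigenframe of $h$, and put $z_i=p_i+\eta$. By \eqref{eq:potentials} and Lemma \ref{lem:det},
\[
V\geq\tfrac54\epsilon+\tfrac58R+\tfrac14\Theta(z).
\]
On the other hand, $\sum_iz_i=R+3\eta$, so \eqref{eq:Rm4} and Lemma \ref{lem:algebra} give
\[
2\inner{\Rm(h)}{h}\leq\tfrac58R+\tfrac14\Theta(z)+3\eta.
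\]
Proposition \ref{prop:reduction} now yields $\calE[h]\geq\int_M(\frac54\epsilon-3\delta e^{-f})|h|^2e^f$ for every compactly supported $h$. Let $\delta\to0$.
\end{proof}

\section{The stability inequality under a bound on $W^+$}\label{sec:half}

In this section, $(M^4,g,f)$ is an oriented steady or expanding gradient Ricci soliton with $R>0$. We do not assume that it is weakly PIC. We keep the notation of \S\ref{subsec:blocks} and write $P=P^+$.

\subsection{The Weitzenb\"ock formula}

Regard a $\Lambda^+$-valued $2$-form as a homomorphism $\Lambda^+\to\Lambda^2$. Let $d$ be the exterior covariant derivative on $\Lambda^+$-valued forms, and let $\delta_f$ be its adjoint for the weight $e^f$. Set
\[
\calD=d\delta_f+\delta_fd,\qquad\calQ[\Sigma]=\int_M\inner{\calD\Sigma}{\Sigma}e^f=\int_M\left(|d\Sigma|^2+|\delta_f\Sigma|^2\right)e^f.
\]
The contraction $\alpha\otimes\beta\mapsto\sum_c\alpha_{ac}\beta_{bc}$ identifies $\Lambda^-\otimes\Lambda^+$ isometrically with the trace-free symmetric $2$-tensors, and it sends $B$ to $\Ric_0$. We use three facts.

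\begin{enumerate}[label=(\roman*)]
\item If a compactly supported trace-free tensor corresponds to $S\in\Lambda^-\otimes\Lambda^+$, then its energy is
\[
\calE[S]=\calQ[S]+\int_M\inner{S(P+\epsilon)}{S}e^f.
\]
This is the integrated form of the Weitzenb\"ock formula of Naff and Ozuch \cite[Proposition 8]{NO}; see also \cite[\S5.2]{Law}.

\item The operator $\calD+\Delta_f$ has order zero. Its components exchanging $\Lambda^+\otimes\Lambda^+$ and $\Lambda^-\otimes\Lambda^+$ are $N\mapsto-BN$ and $S\mapsto-B^TS$. Indeed, the curvature terms in the Bochner formula commute with the Hodge star. The remaining term is $-\nabla^2f$ acting on the form factor as a derivation, and the trace-free part $\Ric_0$ of $\nabla^2f$ acts on $\Lambda^+$ as $B$ and on $\Lambda^-$ as $B^T$.

\item We have $\calD(A+B)=0$. Indeed, $A+B$ is the $\Lambda^+$-valued part of the curvature tensor. It is $d$-closed by the second Bianchi identity, and it is $\delta_f$-closed because $\operatorname{div}(e^f\Rm)=0$ on a gradient soliton.
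\end{enumerate}

\subsection{Proof of Theorem \ref{thm:half}}

\begin{proposition}\label{prop:identity}
Let $h$ be a smooth compactly supported symmetric $2$-tensor, and let $S$ correspond to its trace-free part. Put $\psi=\tr h/R$ and $T=S-\psi B$. Then
\[
\calE[h]=\calQ[S+\psi A]+\int_M\left(\Big(\frac{R^2}{4}-|A|^2\Big)|\nabla\psi|^2+\inner{TP}{T}+\epsilon|h|^2\right)e^f.
\]
\end{proposition}
\begin{proof}
The trace part of $h$ is $\phi g/2$, where $\phi=\psi R/2$, and $|h|^2=\phi^2+|S|^2$. Since $\Rm(g)=\Ric$,
\[
\calE[h]=\int_M\left(|\nabla\phi|^2-\frac R2\phi^2-\psi R\inner{B}{S}\right)e^f+\calE[S].
\]
Apply Lemma \ref{lem:square} to $\phi$ with $u=R$, noting that $V_R=\epsilon+R/2+2|B|^2/R$. Together with (i), this gives
\[
\calE[h]=\calQ[S]+\int_M\left(\frac{R^2}{4}|\nabla\psi|^2+\frac R2\psi^2|B|^2-\psi R\inner{B}{S}+\inner{SP}{S}+\epsilon|h|^2\right)e^f.
\]
Next, (iii) and (ii) imply $\inner{\calD A}{A}=-\inner{\calD B}{A}=\inner{BA}{B}$. Using (ii) again and integrating by parts,
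\[
\calQ[S+\psi A]=\calQ[S]+\int_M\left(|A|^2|\nabla\psi|^2+\psi^2\inner{BA}{B}-2\psi\inner{BA}{S}\right)e^f.
\]
Subtract this from the preceding formula. Since $P=R/2-A$, the terms containing $B$ or $P$ combine to
\[
\psi^2\inner{BP}{B}-2\psi\inner{BP}{S}+\inner{SP}{S}=\inner{TP}{T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Since $A=2W^++R/6$, we have
\[
\frac{R^2}{4}-|A|^2=4\left(\frac{R^2}{24}-|W^+|^2\right)\geq0.
\]
In particular, every eigenvalue of $A$ is at most $R/2$, so $P\geq0$. The theorem follows from Proposition \ref{prop:identity} and $\calQ\geq0$.
\end{proof}

\begin{remark}\label{rem:appleton}
Appleton's solitons on $\mathcal{O}_{\mathbb{CP}^1}(-k)$, $k\geq3$, satisfy the hypothesis of Theorem \ref{thm:half}. We use the orientation and the functions $b,x,v,z,Z,V_H,V_A$ of \cite[\S3.1 and \S5.2]{Law}. It is shown there that $R>0$, that $P$ has eigenvalues $V_H,V_A,V_A$, and that away from the zero section
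\[
0<x<1,\qquad0<v<\tfrac23,\qquad z>3(1-x),\qquad vZ>2.
\]
Thus $R^2/4-|A|^2=V_H(2V_A-\frac12V_H)$ and $Z>3$. The formulas for $V_H$ and $V_A$ in \cite{Law} give
\begin{align*}
\tfrac12b^2V_H&=-4+3x-v^2x+vxZ+2z>2(1-x)>0,\\
b^2\left(2V_A-\tfrac12V_H\right)&=2z(Z-3)+3vxZ+4-7x-3v^2x>4-x-3v^2x>0.
\end{align*}
This recovers the inequality $\calE\geq0$ for these solitons without separation of variables.
\end{remark}

\section{Conclusion: strict linear stability}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=4$ is Theorem \ref{thm:four}. For $n\geq6$, apply Proposition \ref{prop:reduction} with $V=V_{e^{-f}}=R+n\epsilon/2$, using Theorem \ref{thm:six}.

Let $n=5$. Since $R\geq0$ and $\Delta_fR\leq0$, the strong maximum principle shows that either $R>0$ everywhere or $R\equiv0$. In the first case, take
\[
V=\tfrac12(V_{e^{-f}}+V_R)=\frac74\epsilon+\frac R2+\frac{|{\Ric}|^2}{R},
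\]
and apply Proposition \ref{prop:reduction} and Theorem \ref{thm:five}. In the second case, all the quantities $I_{ab|cd}$ vanish. For fixed $a\neq b$, the three numbers $K_{ac}+K_{bc}$ then have vanishing pairwise sums, so they vanish. For fixed $c$, the same reasoning gives $K_{ac}=0$. Thus $g$ is flat, and Proposition \ref{prop:reduction} with $V=V_{e^{-f}}=5\epsilon/2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The expander is strictly linearly stable by Theorem \ref{thm:main} or Theorem \ref{thm:half}. Deruelle \cite[Theorems 1.2 and 1.3]{Der} proved that the conclusion of (a) holds for every strictly linearly stable expander satisfying his hypothesis $(\mathcal H)$. As explained in \cite[\S1]{LT}, this hypothesis follows from bounded curvature and properness of $f$. This proves (a).

For (b), suppose that $h\in L^2(e^f)$ satisfies $\Delta_fh+2\Rm(h)=0$. For any cutoff function $\chi$, we have $\calE[\chi h]=\int_M|\nabla\chi|^2|h|^2e^f$. Completeness and strict stability therefore force $h=0$. By \cite[Theorem 1.4]{Law2}, if the $L^2(e^f)$ kernel of $\Delta_f+2\Rm$ on an asymptotically conical expander has dimension $d$, then a closed connected subgroup of codimension at most $d$ in the isometry group of the link acts effectively and isometrically on $M$. Here $d=0$, which proves (b).
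\end{proof}

\providecommand{\cites}[1]{\cite{#1}}

\begin{thebibliography}{99}

\bibitem{AC} G.~Anderson and B.~Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc. Var. Partial Differential Equations \textbf{23} (2005), 1--12.

\bibitem{App} A.~Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, preprint, arXiv:1708.00161 (2017).

\bibitem{Bre} S.~Brendle, \emph{Rotational symmetry of Ricci solitons in higher dimensions}, J. Differential Geom. \textbf{97} (2014), 191--214.

\bibitem{BS} S.~Brendle and R.~Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. \textbf{22} (2009), 287--307.

\bibitem{Cho} O.~Chodosh, \emph{Expanding Ricci solitons asymptotic to cones}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 1--15.

\bibitem{Der} A.~Deruelle, \emph{Stability of non compact steady and expanding gradient Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2367--2405.

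\bibitem{DL} A.~Deruelle and T.~Lamm, \emph{Weak stability of Ricci expanders with positive curvature operator}, Math. Z. \textbf{286} (2017), 951--985.

\bibitem{DOS} A.~Deruelle, T.~Ozuch and F.~Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, preprint, arXiv:2611.16976 (2026).

\bibitem{GS} P.~Gianniotis and F.~Schulze, \emph{Ricci flow from spaces with isolated conical singularities}, Geom. Topol. \textbf{22} (2018), 3925--3977.

\bibitem{Ham86} R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Ham97} R.~S.~Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem{LT} L.~Lavoyer and A.~Thompson, \emph{Linear stability of steady and expanding K\"ahler-Ricci solitons}, preprint, arXiv:2609.21472 (2026).

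\bibitem{Law} M.~B.~Law, \emph{Uniqueness and stability of Appleton's solitons}, preprint, arXiv:2611.10444 (2026).

\bibitem{Law2} M.~B.~Law, \emph{On steady and expanding Ricci solitons with asymptotic symmetries}, preprint, arXiv:2505.20576, revised version (2026).

\bibitem{MM} M.~J.~Micallef and J.~D.~Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. \textbf{127} (1988), 199--227.

\bibitem{NO} K.~Naff and T.~Ozuch, \emph{Linear stability and instability of K\"ahler Ricci solitons}, preprint, arXiv:2511.15885 (2025).

\bibitem{Ngu} H.~T.~Nguyen, \emph{Isotropic curvature and the Ricci flow}, Int. Math. Res. Not. IMRN (2010), no.~3, 536--558.

\end{thebibliography}
\end{document}
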